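\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title[Arithmetical rank and adjunction of a variable]
{Adjoining a variable need not increase the arithmetical rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every formally real field, we construct prime ideals $I$ of polynomial
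rings such that $I$ and $I+(z)$, where $z$ is a new variable, have the same
arithmetical rank. This answers a question of Batavia, Pandey and Walther in
the negative. Over the same fields, we also give a negative answer to a
question of Lyubeznik, Singh and Walther on determinantal ideals.
\end{abstract}

\maketitle

\section{Introduction}
Let $R=K[x_1,\ldots,x_n]$, where $K$ is a field, and let $I$ be a proper ideal
of $R$. Elements $g_1,\ldots,g_r$ \textit{generate $I$ up to radical} if
$\sqrt{(g_1,\ldots,g_r)}=\sqrt{I}$, and the least possible $r$ is the
\textit{arithmetical rank} $\ara I$. One has
\begin{displaymath}
  \height I \leq \cd I \leq \ara I,
\end{displaymath}
where $\cd I$ is the largest $j$ with $H^j_I(R)\neq 0$. The ideal $I$ is a
\textit{set-theoretic complete intersection} if $\ara I=\height I$. We refer to
Lyubeznik \cite{Ly} for a survey.

\par
Let $z$ be a new variable and $S=R[z]$. Passing from $I$ to $IS+(z)$ amounts
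to viewing the same variety in an affine space of one more dimension. This
raises both the height and the cohomological dimension by exactly one.
Batavia, Pandey and Walther \cite[Question D]{BPW} asked whether it always
raises the arithmetical rank by one. They proved this in some cases and gave
counterexamples under weaker hypotheses, but the question for polynomial rings
over a field was left open.

\par
Recall that $K$ is \textit{formally real} if $-1$ is not a sum of squares in
$K$; examples are $\QQ$ and $\RR$. Our main result is the following.
\begin{theorem}[See Theorem \ref{thm:main}]
  \label{thm:main_intro}
  Let $K$ be a formally real field and $k\geq 1$. There is a prime ideal $I$
  of $R=K[x_1,\ldots,x_{4k}]$ of height $2k$ such that $R/I$ is smooth over $K$
  and
  \begin{displaymath}
    \ara (IS+(z)) = \ara I = 2k+1.
  \end{displaymath}
\end{theorem}
Thus the question has a negative answer, already in four variables. It also
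follows that a smooth affine variety can be a set-theoretic complete
intersection in one embedding and fail to be one in another.

\par
The same method applies to a second question. The $t$-minors of a generic
$m\times n$ matrix generate an ideal of arithmetical rank $mn-t^2+1$, by Bruns
and Schw\"anzl \cite{BS}. Lyubeznik, Singh and Walther \cite[Question 8.1]{LSW}
asked whether $mn-t^2$ elements suffice for a matrix of polynomials in fewer
than $mn$ variables, unless $t=m=n$. We show that this fails for
$(m,n,t)=(2,3,2)$.
\begin{theorem}[See Theorem \ref{thm:det}]
  \label{thm:det_intro}
  Let $K$ be a formally real field. There is a $2\times 3$ matrix of quadratic
  forms in $K[x_1,\ldots,x_4]$ whose $2$-minors generate an ideal of height $2$
  and arithmetical rank $3$.
\end{theorem}
Both questions were posed for an arbitrary field. Our lower bounds use real
points in an essential way, and we do not settle either question for fields
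that are not formally real, such as algebraically closed fields.

\par
The paper is arranged as follows. Section 2 states the problem precisely and
introduces the surface on which our examples are built. Section 3 contains an
upper bound for this surface (Proposition \ref{prop:upper}) and a general lower
bound (Proposition \ref{prop:lower}). We combine them in Section 4 to prove
Theorem \ref{thm:main_intro}. Section 5 is devoted to Theorem
\ref{thm:det_intro}.

\section{Preliminaries and the problem}
We begin with the question of Batavia, Pandey and Walther.
\begin{problem}[{\cite[Question D]{BPW}}]
  \label{prob:main}
  Let $R$ be a polynomial ring in finitely many variables over a field, $I$ a
  proper ideal of $R$, and $S=R[z]$. Is $\ara(IS+(z))=\ara I+1$?
\end{problem}

The following lemma shows that the two ranks differ by at most one.
\begin{lemma}
  \label{lem:subst}
  In the situation of Problem \ref{prob:main}, set $r=\ara(IS+(z))$.
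  \begin{enumerate}
    \item We have $\ara I\leq r\leq \ara I+1$.
    \item Let $T$ be an $R$-algebra and let $J$ be an ideal of $T$ generated up
      to radical by $s\geq 1$ elements. Then $IT+J$ is generated up to radical
      by $r+s-1$ elements.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $g_1(z),\ldots,g_r(z)\in S$ generate $IS+(z)$ up to radical. For any
  $h\in T$, substituting $h$ for $z$ shows that $g_1(h),\ldots,g_r(h)$ generate
  $IT+(h)$ up to radical. The case $T=R$, $h=0$ gives $\ara I\leq r$, and the
  other inequality in (1) is clear. If $h_1,\ldots,h_s$ generate $J$ up to
  radical, then $g_1(h_1),\ldots,g_r(h_1),h_2,\ldots,h_s$ generate $IT+J$ up to
  radical.
\end{proof}

We shall use two classical results. The second one combines Boraty\'nski's
theorem with the Quillen--Suslin theorem \cite{Qu,Su}.
\begin{theorem}[Bass \cite{Bass}]
  \label{thm:bass}
  Let $A$ be a Noetherian ring and let $P,P'$ be finitely generated projective
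  $A$-modules of constant rank greater than $\dim A$. If
  $P\oplus A^m\cong P'\oplus A^m$ for some $m$, then $P\cong P'$.
\end{theorem}

\begin{theorem}[Boraty\'nski \cite{Bor}]
  \label{thm:bor}
  Let $J$ be an ideal of a polynomial ring in finitely many variables over a
  field. If $J/J^2$ is generated by $r$ elements, then $\ara J\leq r$.
\end{theorem}

Now we introduce our surface. Let $K$ be a field of characteristic $0$ and set
\begin{displaymath}
  B=K[u_1,u_2,u_3]/(u_1^2+u_2^2+u_3^2-1).
\end{displaymath}
Write $B=A\oplus L$, where $A$ and $L$ are spanned by the monomials of even and
of odd degree, respectively. The relation $\sum u_j^2=1$ gives $L\cdot L=A$.
Hence $L$ is an invertible $A$-module, multiplication is an isomorphism
$L\otimes_A L\cong A$, and $B$ is a finite \'etale extension of $A$ of degree
$2$. In particular $A$, like $B$, is a smooth and geometrically integral
$K$-algebra of dimension $2$.

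\par
Define $\varphi\colon K[x_1,x_2,x_3,x_4]\to A$ by
\begin{equation}
  \label{eq:phi}
  x_1\mapsto u_1u_2,\qquad x_2\mapsto u_2u_3,\qquad
  x_3\mapsto u_1u_3,\qquad x_4\mapsto u_1^2-u_2^2,
\end{equation}
and let $\mathfrak{p}$ be its kernel. Since $\varphi$ is obtained from the case
$K=\QQ$ by extension of scalars, $\mathfrak{p}$ is extended from
$\QQ[x_1,\ldots,x_4]$.
\begin{lemma}
  \label{lem:embed}
  The map $\varphi$ is surjective. Hence $\mathfrak{p}$ is a prime ideal of
  height $2$ with quotient ring $A$.
\end{lemma}
\begin{proof}
  Write $x_j$ also for $\varphi(x_j)$, and put $\sigma=u_1^2+u_2^2=1-u_3^2$.
  Then $x_2^2+x_3^2=\sigma(1-\sigma)$ and $4x_1^2+x_4^2=\sigma^2$. Thus
  \begin{equation}
    \label{eq:sigma}
    \sigma=4x_1^2+x_2^2+x_3^2+x_4^2,\qquad \sigma^2=4x_1^2+x_4^2.
  \end{equation}
  So the image of $\varphi$ contains $u_1^2=(\sigma+x_4)/2$,
  $u_2^2=(\sigma-x_4)/2$ and $u_3^2=1-\sigma$. It therefore contains all
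  monomials of degree $2$, and these generate $A$.
\end{proof}

\section{An upper bound and a lower bound}
We first show that our surface becomes a set-theoretic complete intersection
in five-dimensional space. The idea of thickening a variety along a line bundle
in order to simplify its conormal module goes back to Ferrand \cite{Fer}.
\begin{proposition}
  \label{prop:upper}
  Let $K$ be a field of characteristic $0$ and $S=K[x_1,\ldots,x_4,z]$. Then
  \begin{displaymath}
    \ara(\mathfrak{p}S+(z))=3.
  \end{displaymath}
\end{proposition}
\begin{proof}
  Set $\mathfrak{q}=\mathfrak{p}S+(z)$. This ideal has height $3$, so it is
  enough to prove that $\ara\mathfrak{q}\leq 3$.

  \par
  (\textit{Step $1$}) We show that $P=\mathfrak{q}/\mathfrak{q}^2$ is isomorphic
  to $A^2\oplus L$. Since $S/\mathfrak{q}=A$ is smooth, $P$ is projective of
  rank $3$ and
  \begin{equation}
    \label{eq:conormal}
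    P\oplus\Omega_{A/K}\cong A^5.
  \end{equation}
  Consider the exact sequence
  \begin{displaymath}
    0\longrightarrow B\longrightarrow \bigoplus_{j=1}^3 B\,du_j
     \longrightarrow\Omega_{B/K}\longrightarrow 0,
    \qquad 1\mapsto \sum_{j=1}^3 u_j\,du_j.
  \end{displaymath}
  It is $\ZZ/2\ZZ$-graded if each $du_j$ is declared odd. As $B$ is \'etale over
  $A$, we have $\Omega_{B/K}=B\otimes_A\Omega_{A/K}$, whose even part is
  $\Omega_{A/K}$. The even part of the sequence therefore splits and gives
  $A\oplus\Omega_{A/K}\cong L^{\oplus 3}$. By (\ref{eq:conormal}),
  \begin{equation}
    \label{eq:stable}
    P\oplus L^{\oplus 3}\cong A^6.
  \end{equation}

  \par
  Next, the matrix
  \begin{displaymath}
    \Theta=\begin{pmatrix}
      0 & -u_1 & -u_2 & -u_3\\
      u_1 & 0 & -u_3 & u_2\\
      u_2 & u_3 & 0 & -u_1\\
      u_3 & -u_2 & u_1 & 0
    \end{pmatrix}
  \end{displaymath}
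  of multiplication by a pure quaternion has entries in $L$, and $-\Theta^2$ is
  the identity matrix. Hence $\Theta$ defines an isomorphism
  $A^4\cong L^{\oplus 4}$. Adding $L$ to both sides of (\ref{eq:stable}), we
  obtain
  \begin{displaymath}
    P\oplus A^4\cong (A^2\oplus L)\oplus A^4.
  \end{displaymath}
  Since $P$ has rank $3>\dim A$, Theorem \ref{thm:bass} gives
  $P\cong A^2\oplus L$.

  \par
  (\textit{Step $2$}) Choose $a_1,a_2\in\mathfrak{q}$ whose classes form a basis
  of the summand $A^2$ of $P$, and set
  \begin{displaymath}
    J=(a_1,a_2)+\mathfrak{q}^2.
  \end{displaymath}
  Then $\sqrt{J}=\mathfrak{q}$. Let $\overline{\mathfrak{q}}$ be the image of
  $\mathfrak{q}$ in $S/(a_1,a_2)$. We have
  $\overline{\mathfrak{q}}/\overline{\mathfrak{q}}^2\cong L$, so
  $\overline{\mathfrak{q}}^2/\overline{\mathfrak{q}}^3$ is a quotient of
  $L\otimes_AL\cong A$ and is cyclic. Let $a_3\in\mathfrak{q}^2$ represent a
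  generator. In $S/(a_1,a_2,a_3)$ the images of $\mathfrak{q}^2$ and
  $\mathfrak{q}^3$ coincide, and hence so do those of $\mathfrak{q}^2$ and
  $\mathfrak{q}^4$. Since $\mathfrak{q}^4\subset J^2$, it follows that
  \begin{displaymath}
    J=(a_1,a_2,a_3)+J^2.
  \end{displaymath}
  By Theorem \ref{thm:bor}, $\ara\mathfrak{q}=\ara J\leq 3$.
\end{proof}

Our lower bound measures how real cycles are linked with a complex variety.
Linking numbers of this kind appear in real algebraic knot theory; see Viro
\cite{Viro} and Ekholm \cite{Ek}.

\par
Let $X\subset\CC^n$ be an irreducible closed subvariety of codimension
$c\geq 1$. Homology is taken with integer coefficients. The exact sequence of
the pair and Poincar\'e--Lefschetz duality give
\begin{equation}
  \label{eq:duality}
  H_{2c-1}(\CC^n\setminus X)\cong H_{2c}(\CC^n,\CC^n\setminus X)
  \cong H^{2n-2c}_{\mathrm{cpt}}(X)\cong\ZZ,
\end{equation}
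where the third group is cohomology with compact supports. The isomorphism
(\ref{eq:duality}) sends the boundary of a $2c$-chain to the intersection number
of that chain with $X$. A generator is the class $\mu$ of the boundary of a
small complex $c$-dimensional ball that meets $X$ transversally at a single
smooth point.

\begin{proposition}
  \label{prop:lower}
  Let $\mathfrak{a}$ be an ideal of $\QQ[x_1,\ldots,x_n]$ whose zero set
  $X\subset\CC^n$ is irreducible of codimension $c\geq 1$. Suppose that the map
  \begin{displaymath}
    \iota_*\colon H_{2c-1}(\RR^n\setminus X)\longrightarrow
    H_{2c-1}(\CC^n\setminus X)
  \end{displaymath}
  induced by the inclusion is not zero. Then
  $\ara(\mathfrak{a}K[x_1,\ldots,x_n])\geq c+1$ for every formally real field
  $K$.
\end{proposition}
\begin{proof}
  Suppose that $g_1,\ldots,g_c$ generate $\mathfrak{a}K[x_1,\ldots,x_n]$ up to
  radical. We first reduce to the case $K=\RR$. Let
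  $\mathfrak{a}=(h_1,\ldots,h_m)$. For some $N\geq 1$ there are identities
  \begin{displaymath}
    g_j^N=\sum_l p_{jl}h_l,\qquad h_l^N=\sum_j q_{lj}g_j
  \end{displaymath}
  in $K[x_1,\ldots,x_n]$. Fix $N$ and a bound for the degrees of all the
  polynomials involved. The identities then form a finite system of polynomial
  equations over $\QQ$ in the coefficients of the $g_j$, $p_{jl}$ and $q_{lj}$.
  This system has a solution in a real closure of $K$. By the
  Tarski--Seidenberg principle \cite{BCR}, it has a solution in $\RR$.

  \par
  So we may assume that $g_1,\ldots,g_c$ have real coefficients and that their
  common zero set in $\CC^n$ is $X$. Consider
  \begin{displaymath}
    \Phi=(g_1,\ldots,g_c)\colon\CC^n\setminus X\longrightarrow
    \CC^c\setminus\{0\}.
  \end{displaymath}
  On the complex ball that defines $\mu$, the holomorphic map
  $(g_1,\ldots,g_c)$ has an isolated zero. Its local degree there is positive,
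  so $\Phi_*\mu\neq 0$ in $H_{2c-1}(\CC^c\setminus\{0\})\cong\ZZ$. By
  (\ref{eq:duality}), $\Phi_*$ is injective on $H_{2c-1}(\CC^n\setminus X)$.

  \par
  On the other hand, $\Phi$ maps $\RR^n\setminus X$ into $\RR^c\setminus\{0\}$,
  and $H_{2c-1}(\RR^c\setminus\{0\})=0$. Thus $\Phi_*\iota_*=0$. Therefore
  $\iota_*=0$, which contradicts the assumption.
\end{proof}

\section{Proof of the main theorem}
Let $k\geq 1$ and $R=K[x_1,\ldots,x_{4k}]$. For $1\leq j\leq k$, let
$\mathfrak{p}_j$ be the ideal of $R$ generated by a copy of $\mathfrak{p}$ in
the variables $x_{4j-3},\ldots,x_{4j}$. Put
\begin{displaymath}
  I_k=\mathfrak{p}_1+\cdots+\mathfrak{p}_k.
\end{displaymath}
The ring $R/I_k$ is the tensor product over $K$ of $k$ copies of $A$, so it is
smooth and geometrically integral. Thus $I_k$ is a prime ideal of height $2k$,
and Theorem \ref{thm:main_intro} follows from the next statement.
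\begin{theorem}
  \label{thm:main}
  Let $K$ be a formally real field and $S=R[z]$. Then
  \begin{displaymath}
    \ara(I_kS+(z))=\ara I_k=2k+1.
  \end{displaymath}
  In particular, Problem \ref{prob:main} has a negative answer.
\end{theorem}

Let $X\subset\CC^4$ be the zero set of $\mathfrak{p}$. Since $B$ is finite over
$A$, the surface $X$ is the image under (\ref{eq:phi}) of the complex quadric
$u_1^2+u_2^2+u_3^2=1$. To apply Proposition \ref{prop:lower}, we intersect $X$
with the real affine subspaces
\begin{displaymath}
  \Pi_\tau=\RR^4+(0,0,\ii\tau,0),\qquad \tau\geq 0,
\end{displaymath}
where $\ii=\sqrt{-1}$. We give each $\Pi_\tau$ the standard orientation of
$\RR^4$.
\begin{lemma}
  \label{lem:meet}
  The set $X\cap\Pi_0$ lies in the closed unit ball of $\RR^4$. For $\tau>0$,
  the set $X\cap\Pi_\tau$ consists of the two points
  \begin{displaymath}
    (0,0,\ii\tau,d),\qquad d=\frac{1\pm\sqrt{1+4\tau^2}}{2}.
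  \end{displaymath}
  At both of them the intersection is transversal with sign $-1$.
\end{lemma}
\begin{proof}
  At a real point of $X$, (\ref{eq:sigma}) shows that $\sigma$ is real and
  $\sigma^2\leq\sigma$. Hence $\sum x_j^2\leq\sigma\leq 1$.

  \par
  Let $\tau>0$, and let $x\in X\cap\Pi_\tau$ be the image of $(u_1,u_2,u_3)$.
  Thus $x_1,x_2,x_4$ are real and $\im x_3=\tau$. Suppose that $q=u_2^2$ is not
  zero. As $qx_3=x_1x_2$ is real and $x_3$ is not, we have $\im q\neq 0$. But
  $x_4=x_1^2/q-q$, so
  \begin{displaymath}
    \im x_4=-\left(\frac{x_1^2}{|q|^2}+1\right)\im q\neq 0,
  \end{displaymath}
  a contradiction. Hence $u_2=0$. This gives $x_1=x_2=0$, $x_4=u_1^2$ and
  $x_3^2=x_4(1-x_4)$. Now $x_3^2$ is real and $x_3$ is not, so $x_3=\ii\tau$, and
  $d=x_4$ satisfies $d^2-d=\tau^2$. Conversely, for each root $d$ of this
  equation we can choose $u_1,u_3$ with
  \begin{equation}
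    \label{eq:point}
    u_1^2=d,\qquad u_3^2=1-d,\qquad u_1u_3=\ii\tau.
  \end{equation}
  So both points lie on $X$.

  \par
  Since $B$ is \'etale over $A$, the tangent plane of $X$ at such a point
  consists of the vectors
  \begin{displaymath}
    (\xi_1,\xi_2,\xi_3,\xi_4)
    =(u_1v_2,\ u_3v_2,\ u_3v_1+u_1v_3,\ 2u_1v_1)
  \end{displaymath}
  with $v\in\CC^3$ and $u_1v_1+u_3v_3=0$. By (\ref{eq:point}), it is the common
  kernel of the two independent linear forms
  \begin{displaymath}
    \ell_1=d\,\xi_2-\ii\tau\,\xi_1,\qquad
    \ell_2=(1-2d)\,\xi_4-2\ii\tau\,\xi_3.
  \end{displaymath}
  For real $\xi$ we have
  \begin{displaymath}
    (\re\ell_1,\im\ell_1,\re\ell_2,\im\ell_2)
    =(d\,\xi_2,\ -\tau\xi_1,\ (1-2d)\,\xi_4,\ -2\tau\xi_3).
  \end{displaymath}
  The determinant of this endomorphism of $\RR^4$ is $2\tau^2d(1-2d)$. One value
  of $d$ is greater than $1$ and the other is negative, so the determinant is
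  negative in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Proposition \ref{prop:upper} and Lemma \ref{lem:subst} (2) show that
  \begin{displaymath}
    \ara(\mathfrak{p}_jS+J)\leq s+2
  \end{displaymath}
  whenever the ideal $J$ of $S$ is generated up to radical by $s\geq 1$
  elements. Starting from $J=(z)$ and adding
  $\mathfrak{p}_1,\ldots,\mathfrak{p}_k$ one at a time, we obtain
  \begin{equation}
    \label{eq:upper}
    \ara I_k\leq\ara(I_kS+(z))\leq 2k+1,
  \end{equation}
  where the first inequality is Lemma \ref{lem:subst} (1).

  \par
  It remains to prove that $\ara I_k\geq 2k+1$. The ideal $I_k$ is extended
  from $\QQ[x_1,\ldots,x_{4k}]$, and its complex zero set is the product
  $X^k\subset\CC^{4k}$, which is irreducible of codimension $c=2k$. Let $D$ be
  the closed ball of radius $3k$ about the origin in $\RR^{4k}$. For
  $0\leq\tau\leq\sqrt{2}$, let $D_\tau\subset(\Pi_\tau)^k$ be the translate of
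  $D$ by the vector $(0,0,\ii\tau,0)$ repeated $k$ times.

  \par
  By Lemma \ref{lem:meet}, the real part of any point of $X\cap\Pi_\tau$ has
  norm at most $2$ for these values of $\tau$. Hence $X^k\cap(\Pi_\tau)^k$ lies
  in the interior of $D_\tau$. So the spheres $\partial D_\tau$ avoid $X^k$, and
  they all have the same class in $H_{4k-1}(\CC^{4k}\setminus X^k)$. Again by
  Lemma \ref{lem:meet}, the ball $D_{\sqrt{2}}$ meets $X^k$ transversally in
  $2^k$ points, each with sign $(-1)^k$. Therefore
  \begin{displaymath}
    \iota_*[\partial D]=[\partial D_{\sqrt{2}}]=(-2)^k\mu\neq 0.
  \end{displaymath}
  Proposition \ref{prop:lower} gives $\ara I_k\geq 2k+1$. Together with
  (\ref{eq:upper}), this proves the theorem.
\end{proof}

\begin{example}
  \label{ex:veronese}
  For $k=1$, the variety $X$ is an affine part of a smooth projection of the
  Veronese surface to $\PP^4$. Its real points form the classical embedding of
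  the real projective plane in $\RR^4$. The intersection number $-2$ agrees, up
  to sign, with the normal Euler number of this embedding (see Whitney
  \cite{Wh}). Over $\QQ$ or $\RR$, Theorem \ref{thm:main} says that this surface
  needs three equations in $\mathbb{A}^4$ and still needs only three in
  $\mathbb{A}^5$.
\end{example}

\section{Determinantal ideals in few variables}
For a matrix $M$, we write $I_t(M)$ for the ideal generated by its $t$-minors.
The question of Lyubeznik, Singh and Walther reads as follows.
\begin{problem}[{\cite[Question 8.1]{LSW}}]
  \label{prob:det}
  Let $R$ be a polynomial ring over a field and $M$ an $m\times n$ matrix over
  $R$. Assume that $\dim R<mn$, that $1\leq t\leq\min\{m,n\}$, and that $t$
  differs from at least one of $m$ and $n$. Is $\ara I_t(M)\leq mn-t^2$?
\end{problem}
They proved in \cite{LSW} that the local cohomology module
$H^{mn-t^2+1}_{I_t(M)}(R)$ vanishes under these assumptions. Barile and Macchia
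\cite{BM} proved the inequality, over an algebraically closed field, when the
entries outside some $t\times t$ submatrix are algebraically dependent. For
$2\times 3$ matrices and $t=2$, the proposed bound is $2$.

\begin{theorem}
  \label{thm:det}
  There is a $2\times 3$ matrix $M$ of quadratic forms in
  $\QQ[x_1,\ldots,x_4]$ such that, for every formally real field $K$, the ideal
  $I_2(M)$ of $K[x_1,\ldots,x_4]$ has height $2$ and arithmetical rank $3$. In
  particular, Problem \ref{prob:det} has a negative answer.
\end{theorem}
\begin{proof}
  (\textit{Step $1$}) Let $V$ be the space of complex $2\times 3$ matrices of
  rank $2$. It deformation retracts onto the space of matrices with orthonormal
  rows. We identify the latter with $\mathrm{SU}(3)$ by taking the first two rows
  of a special unitary matrix. Set
  \begin{displaymath}
    M_0=\begin{pmatrix}
      x_1^2+x_2^2-x_3^2-x_4^2 & 2(x_2x_3-x_1x_4) & 2(x_2x_4+x_1x_3)\\
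      2(x_2x_3+x_1x_4) & x_1^2-x_2^2+x_3^2-x_4^2 & 2(x_3x_4-x_1x_2)
    \end{pmatrix}.
  \end{displaymath}
  Let $\Sigma\subset\RR^4$ be the unit sphere, regarded as the group of unit
  quaternions. On $\Sigma$, the matrix $M_0$ consists of the first two rows of
  the standard double covering $\Sigma\to\mathrm{SO}(3)$. Thus $M_0|_\Sigma$ is
  identified with the homomorphism
  \begin{displaymath}
    \rho\colon\Sigma\longrightarrow\mathrm{SO}(3)\subset\mathrm{SU}(3),
  \end{displaymath}
  whose differential is injective.

  \par
  An invariant inner product on the Lie algebra of $\mathrm{SU}(3)$ defines a
  closed bi-invariant $3$-form
  $(\xi,\eta,\zeta)\mapsto\langle[\xi,\eta],\zeta\rangle$. Its pullback by $\rho$
  is invariant. It is also non-zero, as one sees by taking $\xi,\eta$ in the
  image of $d\rho$ with $\zeta=[\xi,\eta]\neq 0$. So the pullback is a volume
  form on $\Sigma$, and $(M_0)_*[\Sigma]\neq 0$ in $H_3(V)$.

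  \par
  (\textit{Step $2$}) Let $\mathcal{M}$ be the vector space of $2\times 3$
  matrices of complex quadratic forms in $x_1,\ldots,x_4$. Evaluation at any
  non-zero point of $\CC^4$ maps $\mathcal{M}$ onto the space of all complex
  $2\times 3$ matrices. In that space, the matrices of rank $1$ form a smooth
  subvariety of codimension $2$, and the zero matrix has codimension $6$.
  Moreover, $\height I_2(M)\leq 2$ for every $M\in\mathcal{M}$. By generic
  smoothness, there is a non-empty Zariski open set
  $\mathcal{M}^\circ\subset\mathcal{M}$ such that $I_2(M)$ defines a smooth curve
  in $\PP^3$ for every $M\in\mathcal{M}^\circ$. This curve is arithmetically
  Cohen--Macaulay by the Hilbert--Burch theorem. Hence it is connected, and so it
  is irreducible.

  \par
  The matrices with rational coefficients in any Euclidean neighborhood of $M_0$
  are Zariski dense in $\mathcal{M}$. So we can choose $M\in\mathcal{M}^\circ$,
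  with rational coefficients, so close to $M_0$ that $(1-s)M_0+sM$ has rank $2$
  on $\Sigma$ for all $0\leq s\leq 1$. Then $M_*[\Sigma]=(M_0)_*[\Sigma]\neq 0$
  in $H_3(V)$.

  \par
  Let $Y\subset\CC^4$ be the zero set of $I_2(M)$. It is irreducible of
  codimension $2$, and $\Sigma\subset\RR^4\setminus Y$. Since $M$ maps
  $\CC^4\setminus Y$ into $V$, the class of $\Sigma$ in $H_3(\CC^4\setminus Y)$
  is not zero. Proposition \ref{prop:lower} gives $\ara I_2(M)\geq 3$ over every
  formally real field. Equality holds because $M$ has only three $2$-minors.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BM}
  M. Barile and A. Macchia,
  \textit{On determinantal ideals and algebraic dependence},
  Comm. Algebra \textbf{47} (2019), 2357--2366.
\bibitem{Bass}
  H. Bass,
  \textit{$K$-theory and stable algebra},
  Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{22} (1964), 5--60.
\bibitem{BPW}
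  M. Batavia, V. Pandey and U. Walther,
  \textit{On the arithmetic rank and cohomological dimension of some residual
  intersections},
  preprint (2026), arXiv:2610.25680.
\bibitem{BCR}
  J. Bochnak, M. Coste and M.-F. Roy,
  \textit{Real algebraic geometry},
  Ergeb. Math. Grenzgeb. (3) \textbf{36}, Springer, Berlin, 1998.
\bibitem{Bor}
  M. Boraty\'nski,
  \textit{A note on set-theoretic complete intersection ideals},
  J. Algebra \textbf{54} (1978), 1--5.
\bibitem{BS}
  W. Bruns and R. Schw\"anzl,
  \textit{The number of equations defining a determinantal variety},
  Bull. London Math. Soc. \textbf{22} (1990), 439--445.
\bibitem{Ek}
  T. Ekholm,
  \textit{The complex shade of a real space and its applications},
  Algebra i Analiz \textbf{14} (2002), 56--91.
\bibitem{Fer}
  D. Ferrand,
  \textit{Courbes gauches et fibr\'es de rang $2$},
  C. R. Acad. Sci. Paris S\'er. A \textbf{281} (1975), 345--347.
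\bibitem{Ly}
  G. Lyubeznik,
  \textit{A survey of problems and results on the number of defining equations},
  in: Commutative algebra (Berkeley, 1987), Math. Sci. Res. Inst. Publ.
  \textbf{15}, Springer, New York, 1989, 375--390.
\bibitem{LSW}
  G. Lyubeznik, A. K. Singh and U. Walther,
  \textit{Local cohomology modules supported at determinantal ideals},
  J. Eur. Math. Soc. \textbf{18} (2016), 2545--2578.
\bibitem{Qu}
  D. Quillen,
  \textit{Projective modules over polynomial rings},
  Invent. Math. \textbf{36} (1976), 167--171.
\bibitem{Su}
  A. A. Suslin,
  \textit{Projective modules over polynomial rings are free},
  Dokl. Akad. Nauk SSSR \textbf{229} (1976), 1063--1066.
\bibitem{Viro}
  O. Viro,
  \textit{Encomplexing the writhe},
  in: Topology, ergodic theory, real algebraic geometry, Amer. Math. Soc.
  Transl. Ser. 2 \textbf{202}, 2001, 241--256.
\bibitem{Wh}
  H. Whitney,
  \textit{On the topology of differentiable manifolds},
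  in: Lectures in topology, Univ. of Michigan Press, Ann Arbor, 1941, 101--141.
\end{thebibliography}

\end{document}
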